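\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\title{Oka Maps with Arbitrary Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the basic Oka property implies the parametric Oka property for
every holomorphic map of reduced complex spaces and every topological space
of parameters. This was known for submersions and compact parameter spaces.
As a consequence, the holomorphic maps from any reduced Stein space to an Oka
manifold form a strong deformation retract of the continuous ones.
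Examples show that the implication fails if the basic property is assumed only
for normal sources, or only without interpolation.

\medskip
\noindent{\bf R\'esum\'e.}
La propri\'et\'e d'Oka simple entra\^ine la propri\'et\'e d'Oka param\'etrique
pour toute application holomorphe entre espaces complexes r\'eduits, quel que
soit l'espace topologique des param\`etres.
\end{abstract}

\section{Oka properties of arbitrary holomorphic maps}

All complex spaces are reduced and second countable, and $\dist$ denotes any
distance function inducing the topology. Let $X$ be a complex space and $P$ a
topological space. A continuous map $F$ on $P\times X$ is
{\em $X$-holomorphic} on an open set or a subvariety $Y\subset X$ if
$F(p,\cdot)|_Y$ is holomorphic for all $p\in P$.

A holomorphic map $\pi\colon E\to B$ has the {\em Parametric Oka Property} (POP)
for a pair of topological spaces $P_0\subset P$ if the following holds.
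Let $X$ be a Stein space, $X'\subset X$ a closed subvariety, $K\subset X$ a
compact $\cO(X)$-convex set, and $\epsilon>0$. Let $F\colon P\times X\to E$ be
a continuous map such that $f=\pi\circ F$ is $X$-holomorphic, $F$ is
$X$-holomorphic on $X'$ and on a neighborhood of $K$, and $F(p,\cdot)$ is
holomorphic on $X$ for $p\in P_0$. Then there is a homotopy
$F_t\colon P\times X\to E$ $(t\in[0,1])$ of liftings of $f$, from $F_0=F$ to an
$X$-holomorphic map $F_1$, such that
\begin{itemize}
\item[(i)] $F_t=F$ on $(P_0\times X)\cup(P\times X')$;
\item[(ii)] $F_t$ is $X$-holomorphic on a neighborhood of $K$ independent of $t$,
and $\dist(F_t,F)<\epsilon$ on $P\times K$.
\end{itemize}
The {\em Basic Oka Property} (BOP) is the case where $P$ is a point and
$P_0=\varnothing$. If moreover $K=\varnothing$, we speak of the
{\em Basic Oka Property with Interpolation} (BOPI). An {\em Oka manifold} is a
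complex manifold whose map to a point has BOP.

Let $\Delta\subset\C$ be the unit disc. We call $\pi$ a {\em subimmersion} if
every point of $E$ has a {\em product neighborhood}: an open neighborhood
biholomorphic to $S\times\Delta^n$, where $S$ is a locally closed subvariety of
$B$ and $\pi$ is the projection onto $S$. Submersions are the case where the
sets $S$ are open in $B$. The fibers of a subimmersion are manifolds, so
Kusakabe's definition \cite[Definition 1.2]{Kus} makes sense for it:
$\pi$ is {\em convexly elliptic} if $B$ has an open cover with the following
property. Whenever $F$ is a holomorphic map from a neighborhood of a compact
convex set $K\subset\C^m$ to $E$, and $\pi(F(K))$ lies in a member of the cover,
there are a neighborhood $U$ of $K$ and a holomorphic map
$s\colon U\times\C^N\to E$ such that $s(x,0)=F(x)$, $\pi(s(x,\zeta))=\pi(F(x))$,
and for $x\in K$ the map $s(x,\cdot)$ into the fiber is a submersion at $0$.
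Such an $s$ is a {\em dominating spray} over $F$.

\begin{theorem}\label{main}
For an arbitrary holomorphic map $\pi\colon E\to B$ of reduced complex spaces,
the following are equivalent.
\begin{itemize}
\item[\rm (a)] $\pi$ has {\rm BOPI}.
\item[\rm (b)] $\pi$ has {\rm BOP}.
\item[\rm (c)] $\pi$ has {\rm POP} for every pair of topological spaces $P_0\subset P$.
\item[\rm (d)] $\pi$ is a convexly elliptic subimmersion.
\end{itemize}
\end{theorem}

Forstneri\v c \cite[Theorem 1.1]{For} proved that BOP implies POP when $\pi$ is a
submersion and $P_0\subset P$ are compact sets in a Euclidean space.
Kusakabe \cite[Theorem 1.3, Corollaries 5.5 and 5.7]{Kus} obtained the
equivalences above for submersions and compact Hausdorff pairs. The part of his
work that we use is the following.

\begin{theorem}[{Kusakabe \cite[Theorem 1.3]{Kus}}]\label{kus}
A convexly elliptic holomorphic submersion of reduced complex spaces has
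{\rm POP} for all pairs of compact Hausdorff spaces.
\end{theorem}

Theorem \ref{main} removes the restrictions on both $\pi$ and $P$.
For $\pi$ the point is a rigidity phenomenon: interpolation on singular sources
forces a local product structure. (One cannot expect a submersion, since closed
embeddings have POP. The failure of interpolation for singular targets was
studied in \cite{LL}; see also \cite{Uch}.)
The statement about $P$ is new even when $B$ is a point. Noncompact parameter
spaces were treated by L\'arusson, without approximation, in two cases:
cofibrant pairs such as CW pairs \cite[\S16]{Lar04}, and arbitrary parameters
when the source is a Stein manifold with a strictly plurisubharmonic Morse
exhaustion having finitely many critical points \cite{Lar15}.
The recent local characterization of Oka manifolds in \cite{ADGWX} weakens the
hypothesis when $B$ is a point, and is independent of what follows.

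Taking for $P$ the space of all continuous liftings of a given map, with the
compact-open topology, we obtain:

\begin{corollary}\label{retract}
If $\pi\colon E\to B$ has {\rm BOP} and $f\colon X\to B$ is a holomorphic map from
a Stein space, then the holomorphic liftings of $f$ form a strong deformation
retract of the continuous liftings. In particular, $\cO(X,Y)$ is a strong
deformation retract of $\mathcal C(X,Y)$ for every Stein space $X$ and every Oka
manifold $Y$.
\end{corollary}

This answers the question raised in \cite{Lar15}, where it was settled under the
finiteness condition just mentioned.

An {\em Oka map} is a holomorphic Serre fibration with POP. For such maps nothing
is lost by considering only submersions:

\begin{corollary}\label{fib}
A holomorphic Serre fibration of reduced complex spaces that has {\rm BOPI} is a
submersion.
\end{corollary}

For submersions, BOP follows from its special case with smooth sources and no
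interpolation \cite[Corollary 5.5]{Kus}. It is natural to hope for the same in
Theorem \ref{main}. However, neither the singular sources nor the interpolation
can be dropped.

\begin{proposition}\label{sharp}
{\rm (i)} The polynomial map
\[
 \pi\colon\C^5\to\C^5,\qquad \pi(s,t,u,v,w)=\bigl(s,\,t,\,su,\,t(u+vw),\,stv\bigr),
\]
satisfies {\rm BOP} for all data $(X,X',K)$ with $X$ normal. It fails {\rm POP} for
$X=\C$ and $P=[-1,1]$.

\noindent{\rm (ii)} The projection of the quadric $\{(a,b,u,v)\in\C^4: au=bv\}$ onto
the $(a,b)$-plane satisfies {\rm BOP} for all data with $X'=\varnothing$. It fails
{\rm POP} for $X=\C$, $X'=\varnothing$ and a compact set $P\subset\mathbb R$.
\end{proposition}

The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) in Theorem \ref{main} are
trivial. We prove (a)$\Rightarrow$(d) in Section \ref{local} and
(d)$\Rightarrow$(c) in Sections \ref{reduction} and \ref{proof}.
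Besides Theorem \ref{kus} and Cartan's theorems, we use Siu's theorem that a
locally closed Stein subvariety of a complex space has a basis of open Stein
neighborhoods \cite{Siu}, and Michael's theorem that a lower semicontinuous map
from a metrizable space to the nonempty closed convex subsets of a Fr\'echet space
has a continuous selection \cite{Mic}.

\section{The local structure of maps with the Oka property}\label{local}

\begin{proposition}\label{subimm}
A holomorphic map with {\rm BOPI} is a subimmersion.
\end{proposition}

\begin{proof}
Fix $e\in E$ and a nonzero vector $v$ in the kernel of $d\pi_e$, taken on Zariski
tangent spaces. We first find a vector field along the fibers with value $v$ at $e$.
Realize a neighborhood of $e$ as a closed subvariety $A\subset\Delta^m$ with
$e=0$, $T_0A=\C^m$ and $v=\partial/\partial z_1$. On
$\Delta^m\times\Delta\times\Delta^m$ use coordinates $(z,t,u)$, and consider the
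closed embedding
\[
 j\colon\Delta^m\to\Delta^m\times\Delta\times\Delta^m,\qquad
 j(z)=\bigl(0,\,z_1,\,(z_1^2,z_2,\dots,z_m)\bigr).
\]
Put
\[
 X=(A\times\Delta\times\{0\})\cup j(A),\qquad
 X'=(A\times\{0\}\times\{0\})\cup j(A).
\]
Then $X$ is Stein, and its two displayed pieces meet only at the origin. Define a
continuous map $F\colon X\to A\subset E$ by $F(z,t,0)=z$ on the first piece and
$F=j^{-1}$ on the second. It is holomorphic on $X'$, where it agrees with
$z+(t,u_2,\dots,u_m)$.

We claim that $\pi\circ F$ is holomorphic on $X$. Only the origin needs checking.
Embed $B$ locally with $\pi(e)=0$, and let $\varphi$ be a component of $\pi$,
extended holomorphically to a neighborhood of $0\in\C^m$. Since $\varphi(0)=0$ and
$d\varphi_0(v)=0$, we can write
$\varphi(z)=z_1^2a_1(z)+\sum_{k\ge2}z_ka_k(z)$. The holomorphic function
\[
 \varphi(z)+\sum_{k=1}^m u_k\,a_k(t,u_2,\dots,u_m)
\]
equals $\varphi\circ F$ on both pieces of $X$ near the origin. This proves the claim.

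By BOPI there is a holomorphic lifting $G\colon X\to E$ of $\pi\circ F$ with $G=F$
on $X'$. The map $h(z,t)=G(z,t,0)$ satisfies $h(z,0)=z$ and $\pi(h(z,t))=\pi(z)$.
Since $dj_0(v)=\partial/\partial t$ and $G\circ j=\mathrm{id}_A$, we also have
$\partial_th(0,0)=v$. Extend $\partial_th(\cdot,0)$ to a holomorphic vector field
$\theta$ near $0\in\C^m$. Differentiating at $t=0$ shows that $\theta g=0$ on $A$
whenever $g$ is in the ideal of $A$ or is a component of $\pi$. Hence the local flow
of $\theta$ preserves $A$ and $\pi|_A$.

We finish by the classical splitting argument (cf.\ \cite{Ros}). Choose the
coordinates so that $\ker d\pi_e=\C^n\times\{0\}$, and take such vector fields with
$\theta_k(0)=\partial/\partial z_k$ and flows $\phi^k_t$ $(k=1,\dots,n)$. The map
\[
 \Psi(y,t)=\phi^n_{t_n}\circ\dots\circ\phi^1_{t_1}(y),\qquad
 y\in\{0\}\times\C^{m-n},\ t\in\C^n,
\]
is a local biholomorphism at the origin. We have $\Psi(y,t)\in A$ exactly when
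$y\in S':=A\cap(\{0\}\times\C^{m-n})$, and then $\pi(\Psi(y,t))=\pi(y)$.
Since $d\pi_e$ is injective on $T_0S'$, the map $\pi$ embeds a neighborhood of $e$ in
$S'$ onto a locally closed subvariety of $B$. This gives a product neighborhood of $e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fib}]
Let $S\times\Delta^n$ be a product neighborhood of $e$. If $S$ is not a neighborhood
of $\pi(e)$, local path connectedness gives a path $\gamma$ in $B$ with
$\gamma(0)=\pi(e)$ and $\gamma(1/k)\notin S$ for all large $k$. A lifting of $\gamma$
starting at $e$ stays in $S\times\Delta^n$ for a short time, a contradiction.
\end{proof}

Let $\pi$ be a subimmersion and $z\in E$. If $S\times\Delta^n$ is a product
neighborhood of $z$, then $\pi$ maps small neighborhoods of $z$ onto neighborhoods of
$\pi(z)$ in $S$. So the germ $S_z$ of $S$ at $\pi(z)$ depends only on $z$. It is
locally constant along the fibers of $\pi$. For a holomorphic map $f\colon W\to B$ set
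\[
 Z_f=\{(w,z)\in W\times E:\ \pi(z)=f(w),\ f\text{ maps the germ }(W,w)\text{ into }S_z\}.
\]
Near each of its points, $Z_f$ is the product of an open set in $W$ with $\Delta^n$.
Thus $Z_f\to W$ is a holomorphic submersion. Its fiber over $w$ is a union of connected
components of $\pi^{-1}(f(w))$. The graph of every continuous lifting of $f$ lies in
$Z_f$, because such a lifting maps small open sets into product neighborhoods.

\begin{lemma}\label{fixed}
A convexly elliptic subimmersion satisfies {\rm POP} for compact Hausdorff pairs
whenever the map $f$ does not depend on the parameter.
\end{lemma}

\begin{proof}
Liftings of $f\colon X\to B$ are the same as sections of $Z_f\to X$. This submersion is
convexly elliptic with respect to the preimage under $f$ of the given cover of $B$:
a spray in $E$ over a map into $Z_f$ stays in $Z_f$, since $\C^N$ is connected.
Apply Theorem \ref{kus}.
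\end{proof}

\begin{proof}[Proof of {\rm (a)}$\Rightarrow${\rm (d)}]
By Proposition \ref{subimm}, $\pi$ is a subimmersion. Let $F$ be a holomorphic map from
a convex neighborhood of a compact convex set $K$ to $E$. Its graph has a Stein
neighborhood in $Z_{\pi\circ F}$. Composing flows of vertical vector fields there, we get
a convex neighborhood $U$ of $K$ and a holomorphic map $s\colon U\times\Delta^N\to E$
with all the properties of a dominating spray, except that $\Delta^N$ replaces $\C^N$.

We globalize $s$ by an embedding device of L\'arusson \cite{Lar05}. Take a proper
holomorphic embedding $g\colon\Delta^N\to\C^{N'}$ with $g(0)=0$. By Tietze's theorem
there is a continuous map $\kappa\colon\C^{N'}\to\Delta^N$ with $\kappa\circ g=\mathrm{id}$.
Apply BOPI to $(x,\zeta)\mapsto s(x,\kappa(\zeta))$ on $U\times\C^{N'}$, with interpolation
on $U\times g(\Delta^N)$. The result is a dominating spray over $F$.
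\end{proof}

\section{Reduction of Theorem \ref{main} to deformations over compact sets}\label{reduction}

The remaining implication rests on the following result.

\begin{proposition}\label{step}
Let $\pi$ be a convexly elliptic subimmersion, and let $(X,X',K,P,F,\epsilon)$ be as in
the definition of {\rm POP}. Assume that $P$ is metrizable and that $P_0$ consists of all
$p$ for which $F(p,\cdot)$ is holomorphic on $X$. Then for every compact set $L\subset X$
there is a homotopy of liftings $F_t$ of $f$ with $F_0=F$, satisfying {\rm (i)} and
{\rm (ii)}, such that $F_1$ is $X$-holomorphic on a neighborhood of $L$.
\end{proposition}

\begin{proof}[Proof of {\rm (d)}$\Rightarrow${\rm (c)}]
Let $U_0$ be a neighborhood of $K$ on which $F$ is $X$-holomorphic. Let $\mathcal P$ be the
space of all continuous maps $G\colon X\to E$ that are holomorphic on $U_0$ and on $X'$ and
for which $\pi\circ G$ is holomorphic. It is metrizable in the compact-open topology.
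The family $F$ is a continuous map $P\to\mathcal P$ sending $P_0$ into $\cO(X,E)$. So it
suffices to treat the evaluation map on $\mathcal P\times X$, and we may assume that $P$ is
metrizable. Adding a complete distance function on $E$ to the given one, we may also assume
that $\dist$ is complete.

Exhaust $X$ by compact $\cO(X)$-convex sets $K=K_0\subset K_1\subset\cdots$, each in the
interior of the next. Apply Proposition \ref{step} successively, for $n=0,1,\dots$, with
$(K_n,K_{n+1},2^{-n-2}\epsilon)$ in place of $(K,L,\epsilon)$. Run the $n$-th homotopy during
the time interval $[1-2^{-n},1-2^{-n-1}]$. As $t\to1$, the resulting maps $F_t$ converge
uniformly on every $P\times K_n$. The limit is an $X$-holomorphic lifting $F_1$ of $f$, and
(i) and (ii) hold.
\end{proof}

\section{Proof of Proposition \ref{step}}\label{proof}

We shall make the family $F$ factor through the nerve of a cover of $P$, and then solve a
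problem with compact parameters on each simplex. Its source is a Stein space containing the
graphs of all the relevant maps at once, so no neighborhood in $P$ has to be shrunk as the
dimension of the simplices grows. Stein neighborhoods of graphs are used to absorb parameters
in \cite{For,Kus}. The way we combine charts is modeled on the theory of absolute neighborhood
retracts \cite{Han}, which L\'arusson brought to this problem in \cite{Lar15}.

\subsection*{Charts and means}

Given an open set $U\subset X$, call a map defined on a complex space over $X$
{\em admissible} if it is continuous and its restrictions to the preimages of $U$ and of $X'$
are holomorphic. A {\em chart} consists of an open set $\Omega\subset X\times E$, a locally
closed subvariety $\Sigma\subset X\times B$, an open set $\cN\subset\Sigma\times\C^N$, and
admissible maps $\iota\colon\Omega\to\C^N$ and $r\colon\cN\to E$. We require that
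$\pi(r(x,b,\xi))=b$, and that for all $(x,z)\in\Omega$,
\begin{equation}\label{chart}
 (x,\pi(z),\iota(x,z))\in\cN,\qquad r(x,\pi(z),\iota(x,z))=z.
\end{equation}

\begin{lemma}\label{charts}
Let $\pi$ be a subimmersion, $U_0\subset X$ a Stein open set, $U\Subset U_0$ open, and
$C\subset X$ compact. Let $G\colon X\to E$ be a continuous map, holomorphic on $U_0$ and on $X'$,
with $\pi\circ G$ holomorphic. Then there is a chart such that $\Omega$ contains the graph
of $G|_C$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph of $G$. Choose Stein open sets $U_1$ and $X_2$ with
$U\Subset U_1\Subset U_0$ and $C\cup\overline U_1\subset X_2\Subset X$. Let $\mathcal V$ be the
pullback by $G$ of the tangent bundle along the fibers of $\pi$. It is a vector bundle on $X$,
holomorphic over $U_0$ and over $X'$.

{\em The subvariety $\Sigma$.} The germs of $X\times S_{G(x)}$ at the points $(x,\pi(G(x)))$
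form a section of the sheaf of germs of subvarieties over the graph of $\pi\circ G$. Indeed,
locally in $x$ they come from a single product neighborhood. A section of a sheaf over a closed
subset of a paracompact space extends to a neighborhood. So there is a locally closed subvariety
$\Sigma\subset X\times B$ with these germs.

{\em The map $\iota$.} Let $\mathcal A$ be the set of continuous functions $g(x,z)$, defined near
$\Gamma$, that are holomorphic in $z$ for each $x$ and holomorphic over $U_1$ and over $X'$.
We claim that their differentials along the fibers of $\pi$ span $\mathcal V_{x_0}^*$ for every
$x_0\in X$. By Siu's theorem, $\Gamma|_{X'}$ has a Stein neighborhood $\Omega'\subset X\times E$,
and $\Gamma|_{U_0}$ has a Stein neighborhood $\Omega_0\subset U_0\times E$ with
$\Omega_0\cap(X'\times E)\subset\Omega'$. Let $\chi(x)$ be a continuous function with compact
support in $U_0$ that equals $1$ on $U_1$. In the formulas below, products with cutoff
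functions are extended by zero.

Suppose that $x_0\in X'$. Given $g'\in\cO(\Omega')$, Cartan's extension theorem gives
$g_0\in\cO(\Omega_0)$ with $g_0=g'$ over $X'$. Let $\psi(x)$ be continuous, equal to $1$ on $X'$,
and supported in $\{x:(x,G(x))\in\Omega'\}$. Then $\chi g_0+(1-\chi)\psi g'$ lies in $\mathcal A$
and equals $g'$ over $X'$. Since $\Omega'$ is Stein, these functions suffice.
If $x_0\in U_0\setminus X'$, choose $\chi$ with $\chi(x_0)=1$ and use the functions $\chi h g_0$,
where $g_0\in\cO(\Omega_0)$, $h\in\cO(X)$, $h|_{X'}=0$ and $h(x_0)\ne0$.
If $x_0\notin U_0\cup X'$, multiply the fiber coordinates of a product neighborhood by a cutoff
function of $x$ supported near $x_0$. This proves the claim.

By compactness, finitely many functions in $\mathcal A$ form a map $\iota$ to $\C^N$ whose
differential along the fibers, $J\colon\mathcal V\to X\times\C^N$, is injective over $X_2$.

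{\em The map $r$.} The left inverses of $J$ form an affine bundle over $X_2$, holomorphic over
$U_1$ and over $X'\cap X_2$. By Cartan's Theorem B it has a holomorphic section over $X'\cap X_2$.
This section extends holomorphically from $X'\cap U_1$ to $U_1$, and it extends continuously to
$X_2$. Patching the two extensions with a cutoff function gives a continuous left inverse $\ell$
of $J$ that is holomorphic on $U$ and on $X'\cap X_2$. Near $\Gamma|_{X_2}$ define
\[
 \Phi(x,z)=\bigl(x,\pi(z),\ell(x)\iota(x,z)\bigr)\in\Sigma\times_X\mathcal V.
\]
In a product neighborhood, $\Phi$ has the form $(x,b,y)\mapsto(x,b,\phi(x,b,y))$, where $\phi$ is
continuous, holomorphic in $y\in\Delta^n$, and $\partial_y\phi$ is the identity along $\Gamma$.
By the inverse function theorem with parameters, $\Phi$ is a local homeomorphism near $\Gamma|_{X_2}$
with admissible local inverses. It is injective on the compact set $\Gamma|_C$, hence on a
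neighborhood $\Omega$ of it. Let $\cN$ be the set of $(x,b,\xi)\in\Sigma|_{X_2}\times\C^N$ with
$(x,b,\ell(x)\xi)\in\Phi(\Omega)$, and let $r(x,b,\xi)$ be the $E$-component of
$\Phi^{-1}(x,b,\ell(x)\xi)$.
\end{proof}

Consider charts indexed by a finite linearly ordered set $A'$ with largest element $a$. For
weights $\mu=(\mu_c)_{c\in A'}$, nonnegative with sum $1$, and for $\xi=(\xi_c)\in\prod_c\C^{N_c}$,
define the {\em mean} $\rho(\mu;x,b,\xi)\in\pi^{-1}(b)$ recursively. It equals $r_a(x,b,\xi_a)$ if
$\mu_a=1$. Otherwise
\[
 \rho(\mu;x,b,\xi)=r_a\bigl(x,b,(1-\mu_a)\iota_a(x,z)+\mu_a\xi_a\bigr),
\]
where $z$ is the mean for the remaining charts with the weights $\mu_c/(1-\mu_a)$.
By (\ref{chart}), charts of weight zero may be omitted, and
\begin{equation}\label{mean}
 \rho\bigl(\mu;x,\pi(z),(\iota_c(x,z))_c\bigr)=z
 \qquad\text{for all $\mu$ and all }(x,z)\in\textstyle\bigcap_c\Omega_c.
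\end{equation}
Each point $(x,\pi(z),(\iota_c(x,z))_c)$ as in (\ref{mean}) has a neighborhood in
$(\bigcap_c\Sigma_c)\times\prod_c\C^{N_c}$ on which $\rho$ is defined for all $\mu$, is jointly
continuous, and is admissible for each $\mu$. This follows by induction on the number of charts,
since the simplex of weights is compact. Continuity at $\mu_a=1$ holds because $\iota_a(x,z)$ stays
bounded.

\subsection*{Step 1: Linear coordinates for the family}

The set $P_0$ is closed. Choose a Stein neighborhood $U_0$ of $K$ on which $F$ is $X$-holomorphic,
a compact $\cO(X)$-convex set $M$ containing $K$ in its interior, an open set $U$, and Stein open
sets $D$ and $X_1$, such that
\[
 M\subset U\Subset U_0,\qquad L\cup\overline U\subset D\Subset X_1\Subset X.
\]
Apply Lemma \ref{charts} to each map $F(p,\cdot)$ with $C=\overline X_1$. For $p\in P_0$ apply it
with $(X_1,X)$ in place of $(U,U_0)$, so that the chart is holomorphic over $X_1$. We obtain charts
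indexed by a set $A$, which we order linearly, and an open cover $(V_a)_{a\in A}$ of $P$ such that:
\begin{itemize}
\item for $p\in V_a$, the graph of $F(p,\cdot)|_{X_1}$ lies in $\Omega_a$;
\item if $V_a$ meets $P_0$, then the chart $a$ is holomorphic over $X_1$.
\end{itemize}
Let $(\mu_a)$ be a partition of unity with locally finite supports, $\supp\mu_a\subset V_a$. Put
\[
 \xi_a(p,x)=\iota_a(x,F(p,x))\qquad(p\in V_a,\ x\in X_1).
\]
This map is admissible in $x$, and holomorphic in $x$ if $p\in P_0$.

The restriction $\cO(X_1)\to\cO(X'\cap X_1)$ is a surjection of Fr\'echet spaces, hence open.
So the set of holomorphic extensions to $X_1$ of $\xi_a(p,\cdot)|_{X'\cap X_1}$ depends lower
semicontinuously on $p\in V_a$. This remains true if for $p\in P_0$ we replace that set by the single
element $\xi_a(p,\cdot)$. Michael's theorem now gives a decomposition
\begin{equation}\label{decomp}
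 \xi_a=\eta_a+\delta_a\quad\text{on }V_a\times X_1,
\end{equation}
where $\eta_a$ is $X$-holomorphic, $\delta_a$ is $X$-holomorphic on $U$, and $\delta_a(p,x)=0$
whenever $p\in P_0$ or $x\in X'$.

\subsection*{Step 2: A Stein space for each simplex}

Points of $P$ will serve as vertices, and in that role we denote them by $i,j$. For $i\in P$ let
$A_i=\{a:i\in\supp\mu_a\}$, a finite set, and let $\Sigma^i=\bigcap_{a\in A_i}\Sigma_a$.
By (\ref{mean}) and the compactness of $\overline D$, there is $c_i>0$ with the following property.
On the set of $(x,b,\xi)$ satisfying
\begin{equation}\label{near}
 x\in D,\quad (x,b)\in\Sigma^i,\quad \dist(b,f(i,x))<c_i,\quad
 |\xi_a-\xi_a(i,x)|<c_i\ \ (a\in A_i),
\end{equation}
the mean is defined for all weights $\mu$ on $A_i$, is continuous and admissible, and satisfies
\begin{equation}\label{est}
 \dist\bigl(\rho(\mu;x,b,\xi),F(i,x)\bigr)<\epsilon/3.
\end{equation}
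By Siu's theorem, the graph of $f(i,\cdot)|_{X_1}$ has a Stein neighborhood $Y_i$ in
$\Sigma^i|_{X_1}$ on which $\dist(b,f(i,x))<c_i$. Set
\[
 W_i=\bigl\{(x,b,(\eta_a)_{a\in A_i}):\ (x,b)\in Y_i,\ x\in D,\ |\eta_a-\eta_a(i,x)|<c_i/2\bigr\}.
\]
This space is biholomorphic to the product of $Y_i|_D$ with balls, so it is Stein.
For $p$ near $i$ write
\[
 w_i(p,x)=\bigl(x,f(p,x),(\eta_a(p,x))_{a\in A_i}\bigr).
\]
Take a compact neighborhood of $w_i(i,M)$ in $W_i\cap\{x\in M\}$, and let $M_i$ be its
$\cO(W_i)$-convex hull. Since $M$ is $\cO(X)$-convex, $M_i$ lies over $M$.

Fix a metric on $P$. Choose $\theta_i>0$ so small that every $p$ at distance less than $2\theta_i$
from $i$ satisfies:
\begin{itemize}
\item[($\alpha$)] $p\in V_a$ for $a\in A_i$, $\mu_a(p)=0$ for $a\notin A_i$, and $p\notin P_0$ if
$i\notin P_0$;
\item[($\beta$)] $|\delta_a(p,x)-\delta_a(i,x)|<c_i/2$ for $a\in A_i$ and $x\in D$;
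\item[($\gamma$)] $w_i(p,D)\subset W_i$ and $w_i(p,M)\subset M_i$.
\end{itemize}
For ($\gamma$), note that $(x,f(p,x))\in\Sigma^i$ by ($\alpha$) and (\ref{chart}), and that
$\overline D$ is compact in $X_1$.

Let $O_i$ be the open ball of radius $\theta_i$ about $i$. A {\em simplex} is a nonempty finite set
$\sigma\subset P$ with $O_\sigma:=\bigcap_{i\in\sigma}O_i\ne\varnothing$. Its geometric realization
$|\sigma|$ consists of the weights $q=(q_j)_{j\in\sigma}$. Call $i\in\sigma$ a {\em leading vertex} if
$\theta_i=\max_{j\in\sigma}\theta_j$. Then ($\alpha$)--($\gamma$) for $i$ apply to every vertex of
$\sigma$ and to every point of $O_\sigma$.

Let $W_\sigma$ be the closed subvariety of $\prod_{i\in\sigma}W_i$ on which coordinates with the same
name ($x$, $b$ or $\eta_a$) agree. It is Stein. Put
\[
 M_\sigma=W_\sigma\cap\prod_{i\in\sigma}M_i,\qquad W'_\sigma=W_\sigma\cap\{x\in X'\},\qquad
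 w_\sigma(p,x)=(w_i(p,x))_{i\in\sigma}.
\]
The set $M_\sigma$ is compact and $\cO(W_\sigma)$-convex. The map
$w_\sigma\colon O_\sigma\times D\to W_\sigma$ is $X$-holomorphic and sends $O_\sigma\times M$ into
$M_\sigma$. For a face $\tau\subset\sigma$, the projection $W_\sigma\to W_\tau$ maps $M_\sigma$ into
$M_\tau$ and $W'_\sigma$ into $W'_\tau$. We say that maps on the spaces $|\sigma|\times W_\sigma$ are
{\em compatible} if, over each face $|\tau|$, the map for $\sigma$ is the pullback of the map for $\tau$.

For $q\in|\sigma|$ set $\bar\mu(q)=\sum_jq_j\mu(j)$ and $\bar\delta_a(q,x)=\sum_jq_j\delta_a(j,x)$,
and define
\[
 G_\sigma\colon|\sigma|\times W_\sigma\to E,\qquad
 G_\sigma(q,x,b,\eta)=\rho\bigl(\bar\mu(q);x,b,\eta+\bar\delta(q,x)\bigr).
\]
Let $i$ be a leading vertex. By ($\alpha$), the weights $\bar\mu(q)$ are supported on $A_i$, and
$\bar\delta_a$ is defined for $a\in A_i$. By ($\beta$) and (\ref{decomp}), the argument of $\rho$
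satisfies (\ref{near}). Hence $G_\sigma$ is a well defined continuous family of admissible liftings of
the projection $b\colon W_\sigma\to B$. The formula involves only charts of positive weight, so it does
not depend on $i$, and the maps $G_\sigma$ are compatible. For $p\in O_\sigma$ and all $q\in|\sigma|$
we have
\begin{align}
 &\dist\bigl(G_\sigma(q,w_\sigma(p,x)),F(p,x)\bigr)<2\epsilon/3 &&(x\in D),\label{Gclose}\\
 &G_\sigma(q,w_\sigma(p,x))=F(p,x) &&(x\in X'\cap D).\label{Ginterp}
\end{align}
Indeed, by (\ref{mean}), $F(p,x)$ is the mean at $(x,f(p,x),\xi(p,x))$. This point also satisfies
(\ref{near}), so (\ref{Gclose}) follows from (\ref{est}). Over $X'$ all $\delta_a$ vanish, which gives
(\ref{Ginterp}). Finally, if $\sigma\subset P_0$, then $\bar\delta=0$ and all charts of positive weight
are holomorphic, so $G_\sigma(q,\cdot)$ is holomorphic on $W_\sigma$.

\subsection*{Step 3: Deformation over the simplices}

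By induction on $k=\dim|\sigma|$ we construct compatible homotopies $H_\sigma(q,t,w)$, $t\in[0,1]$,
of liftings of $b\colon W_\sigma\to B$ with the following properties.
\begin{itemize}
\item[(H1)] $H_\sigma(q,0,\cdot)=G_\sigma(q,\cdot)$, and $H_\sigma(q,1,\cdot)$ is holomorphic on $W_\sigma$.
\item[(H2)] All the maps $H_\sigma(q,t,\cdot)$ are holomorphic on one neighborhood of $M_\sigma$.
\item[(H3)] For each $(q,t)$ there is $q'\in|\sigma|$ such that $H_\sigma(q,t,\cdot)$ equals
$G_\sigma(q',\cdot)$ on $W'_\sigma$ and is within $(1-2^{-k-1})\epsilon/3$ of it on $M_\sigma$.
\item[(H4)] If $\sigma\subset P_0$, then $H_\sigma(q,t,\cdot)=G_\sigma(q,\cdot)$ for all $t$.
\end{itemize}
For $\sigma\subset P_0$ we take (H4) as the definition. Otherwise, $G_\sigma$ and the homotopies on the
proper faces define a family of liftings on $W_\sigma$ parametrized by the $k$-disc
\[
 T=(|\sigma|\times\{0\})\cup(\partial|\sigma|\times[0,1]).
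\]
Its members are holomorphic on $W'_\sigma$ and on a fixed neighborhood of $M_\sigma$. For parameters in
$T_0=\partial|\sigma|\times\{1\}$ they are holomorphic on $W_\sigma$. The map being lifted does not depend
on the parameter. So Lemma \ref{fixed} deforms this family to a holomorphic one, keeping it fixed over
$T_0$ and on $W'_\sigma$, and moving it by less than $2^{-k-1}\epsilon/3$ on $M_\sigma$.

This deformation is parametrized by $T\times[0,1]$ with each segment $\{y\}\times[0,1]$, $y\in T_0$,
collapsed to a point. The quotient is a ball whose boundary is the union of the discs $T\times\{0\}$ and
$T\times\{1\}$. Identify it with $|\sigma|\times[0,1]$ by a homeomorphism that is the identity from
$T\times\{0\}$ to $T$ and maps $T\times\{1\}$ onto $|\sigma|\times\{1\}$. This gives $H_\sigma$, and
(H1)--(H3) follow from the inductive hypothesis.

\subsection*{Step 4: Return to the space $P$}

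Let $(\lambda_i)_{i\in P}$ be a partition of unity with locally finite supports,
$\supp\lambda_i\subset O_i$. For $p\in P$ put $\sigma(p)=\{i:p\in\supp\lambda_i\}$ and
$q(p)=(\lambda_i(p))\in|\sigma(p)|$. On $P\times D$ define
\begin{align*}
 F'_t(p,x)&=\rho\bigl(\bar\mu(q(p));\,x,\,f(p,x),\,
   \eta(p,x)+(1-t)\delta(p,x)+t\bar\delta(q(p),x)\bigr),\\
 F''_t(p,x)&=H_{\sigma(p)}\bigl(q(p),t,w_{\sigma(p)}(p,x)\bigr).
\end{align*}
The argument of $\rho$ satisfies (\ref{near}) for a leading vertex of $\sigma(p)$, by ($\beta$) and
($\gamma$). For $p'$ near $p$ we have $\sigma(p')\subset\sigma(p)$ and $p'\in O_{\sigma(p)}$. By
compatibility we may then use $\sigma(p)$ in the formulas for all such $p'$. Hence both homotopies are
continuous, and they consist of liftings of $f$.

By (\ref{mean}), (\ref{decomp}) and (H1), we have $F'_0=F$ and $F'_1=F''_0$, and $F''_1$ is
$X$-holomorphic on $D$. Both homotopies are $X$-holomorphic on the interior of $M$, by admissibility and
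(H2). They are within $\epsilon$ of $F$ on $P\times M$, by (\ref{est}), (\ref{Gclose}) and (H3).
They equal $F$ over $X'$, by (\ref{mean}), (\ref{Ginterp}) and (H3). If $p\in P_0$, then
$\sigma(p)\subset P_0$ by ($\alpha$). In that case $\delta(p,\cdot)=\bar\delta(q(p),\cdot)=0$, and
(\ref{mean}) and (H4) show that both homotopies are constantly equal to $F(p,\cdot)$.

Let $\widetilde F_t$ be $F'_t$ followed by $F''_t$. Choose a continuous function $\chi\colon X\to[0,1]$
with compact support in $D$ that equals $1$ near $L\cup M$. Set
$F_t(p,x)=\widetilde F_{\chi(x)t}(p,x)$ for $x\in D$, and $F_t(p,x)=F(p,x)$ otherwise. This proves
Proposition \ref{step}, and with it Theorem \ref{main}. \qed

\section{Proof of Proposition \ref{sharp}}

(i) We may assume that the normal Stein space $X$ is connected. Let $(s,t,u,v,w)$ be a continuous
lifting of a holomorphic map. Then $s$ and $t$ are holomorphic. By Riemann's extension theorem, a
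continuous function on $X$ is holomorphic if its product with some nonzero holomorphic function is.
This leaves four cases.
\begin{itemize}
\item If $s\not\equiv0$ and $t\not\equiv0$, then $u$, $v$ and $vw$ are holomorphic. Either
$v\not\equiv0$ and $w$ is holomorphic too, or $v\equiv0$ and $w$ can be changed freely without
changing the map to the base.
\item If $s\not\equiv0$ and $t\equiv0$, then $u$ is holomorphic and $v,w$ can be changed freely.
\item If $s\equiv0$ and $t\not\equiv0$, then $u'=u+vw$ is holomorphic, and $v,w$ can be changed freely
with $u=u'-vw$.
\item If $s\equiv t\equiv0$, then $u,v,w$ can be changed freely.
\end{itemize}
By the Cartan--Oka--Weil theorem, each free component can be approximated on $K$ and interpolated on $X'$
by a holomorphic function on $X$. Linear homotopies in the free components give BOP for these data.

Now let $X=\C$, $X'=\{1,-1\}$, $K=\varnothing$, $P=[-1,1]$ and $P_0=\varnothing$. Writing
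$y^\pm=\max(\pm y,0)$, put
\[
 F(p,x)=\bigl(p^+,\,p^-,\,0,\,(\operatorname{Re}x)^+,\,(\operatorname{Re}x)^-\bigr).
\]
Then $f(p,x)=(p^+,p^-,0,0,0)$ is $X$-holomorphic. Any $X$-holomorphic lifting of $f$ has $u=0$ for $p>0$
and $u+vw=0$ for $p<0$. By continuity, the entire functions $v(0,\cdot)$ and $w(0,\cdot)$ have product
zero, so one of them vanishes identically. Interpolation on $X'$ would require $v(0,1)=w(0,-1)=1$.
Hence POP fails.

(ii) The holomorphic liftings of $(a,b)\colon X\to\C^2$ are the sections of the coherent sheaf
$\ker\bigl((a,-b)\colon\cO^2\to\cO\bigr)$. A section near $K$ is approximated on $K$ by global sections,
by Cartan's theorems and the Oka--Weil theorem. A linear homotopy gives BOP when $X'=\varnothing$.

Let $g\in\cO(\Delta)$ have the unit circle as its natural boundary, and let $g_n$ be its Taylor
polynomials. Choose $b_n>0$ tending to $0$ so fast that $b_ng_n\to0$ locally uniformly on $\C$. Let
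$\chi$ be a continuous function with compact support in $\Delta$ that equals $1$ near $K=\{0\}$. With
$X=\C$, $P=\{0\}\cup\{1/n:n\ge1\}$ and $P_0=\varnothing$, set
\[
 F(1/n,\cdot)=(b_ng_n,\,b_n,\,\chi,\,\chi g_n),\qquad F(0,\cdot)=(0,\,0,\,\chi,\,\chi g).
\]
This is a continuous lifting of an $X$-holomorphic map $f$, and it is $X$-holomorphic near $K$. Any
$X$-holomorphic lifting of $f$ satisfies $v=g_nu$ for $p=1/n$. Letting $n\to\infty$, we get
$v(0,\cdot)=g\,u(0,\cdot)$ on $\Delta$, with $u(0,\cdot)$ and $v(0,\cdot)$ entire. Since $g$ has no
meromorphic extension to $\C$, it follows that $u(0,\cdot)\equiv0$. But the $u$-component of $F$ equals
$1$ on $K$, so approximation on $K$ is impossible. \qed

\begin{thebibliography}{99}

\bibitem{ADGWX}
An, S., Du, Y.-H., Guo, B., Wang, P.-C., Xie, S.-Y.:
Local characterizations of Oka manifolds. arXiv:2610.10475

\bibitem{For}
Forstneri\v c, F.: Oka maps.
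C.\ R.\ Math.\ Acad.\ Sci.\ Paris 348 (2010) 145--148

\bibitem{Han}
Hanner, O.: Some theorems on absolute neighborhood retracts.
Ark.\ Mat.\ 1 (1951) 389--408

\bibitem{Kus}
Kusakabe, Y.: Elliptic characterization and unification of Oka maps.
Math.\ Z.\ 298 (2021) 1735--1750. arXiv:2003.03757

\bibitem{LL}
L\"ark\"ang, R., L\'arusson, F.:
Extending holomorphic maps from Stein manifolds into affine toric varieties.
Proc.\ Amer.\ Math.\ Soc.\ 144 (2016) 4613--4626

\bibitem{Lar04}
L\'arusson, F.: Model structures and the Oka principle.
J.\ Pure Appl.\ Algebra 192 (2004) 203--223

\bibitem{Lar05}
L\'arusson, F.: Mapping cylinders and the Oka principle.
Indiana Univ.\ Math.\ J.\ 54 (2005) 1145--1159

\bibitem{Lar15}
L\'arusson, F.: Absolute neighbourhood retracts and spaces of holomorphic maps from Stein
manifolds to Oka manifolds.
Proc.\ Amer.\ Math.\ Soc.\ 143 (2015) 1159--1167. arXiv:1306.4390

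\bibitem{Mic}
Michael, E.: Continuous selections.\ I.
Ann.\ of Math.\ 63 (1956) 361--382

\bibitem{Ros}
Rossi, H.: Vector fields on analytic spaces.
Ann.\ of Math.\ 78 (1963) 455--467

\bibitem{Siu}
Siu, Y.-T.: Every Stein subvariety admits a Stein neighborhood.
Invent.\ Math.\ 38 (1976) 89--100

\bibitem{Uch}
Uchimoto, R.: Approximation and extension theorems for normal affine toric varieties.
arXiv:2610.22926

\end{thebibliography}
\end{document}
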